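\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor,mdframed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{result}{Result}
\surroundwithmdframed[backgroundcolor=black!8,hidealllines=true]{result}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Insert}{\textnormal{\textsf{Insert}}}

\title{Palette Sparsification Without Graph Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Assadi [RANDOM'20] showed that if every vertex $v$ of an $n$-vertex graph samples $O(\log n)$ colors from $\{1,\ldots,\deg(v)+1\}$, then with high probability the graph can be properly colored from the samples. To our knowledge, all existing proofs, even for the palette $\{1,\ldots,\Delta+1\}$, split the graph into sparse and dense parts and treat each separately.

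We give a short, elementary proof that compares a single recoloring rule with a random walk. It allows \emph{arbitrary} palettes of size $\deg(v)+1$, and so also proves a conjecture of Ashvinkumar and Kenney. We add short proofs of the other two sparsification theorems of Alon and Assadi:
\begin{itemize}
\item With $(1+\eps)\Delta$ colors, a greedy algorithm succeeds from $O(\sqrt{\log n}/\eps)$ samples per vertex.
\item For triangle-free graphs and $8\Delta/(\gamma\ln\Delta)$ colors, $O(\Delta^\gamma+\sqrt{\log n})$ samples per vertex suffice.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$. Given a list $L(v)$ of colors for each vertex, call $G$ \emph{$L$-colorable} if it has a proper coloring in which every vertex uses a color of its own list. The \textbf{palette sparsification theorem} of Assadi, Chen, and Khanna~\cite{ACK} says that this holds with high probability when the lists are independent random subsets of $\{1,\ldots,\Delta+1\}$ of size $O(\log n)$. Few edges join vertices whose lists intersect, so the theorem leads to sublinear algorithms for coloring.

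Alon and Assadi~\cite{AA} proved three further theorems of this kind. Their \emph{local} theorem, in which the palette of a vertex depends on its own degree, generalizes~\cite{ACK} and has the longest proof. That proof builds a decomposition into sparse vertices, uneven vertices and almost-cliques. It creates spare colors for the first two types, using Talagrand's inequality, and then invokes the almost-clique lemma of~\cite{ACK}, which is the hardest part of that paper. Yet without sampling, the colorings in question exist by a one-line greedy argument. We therefore ask:
\begin{quote}
\emph{Can palette sparsification be proved, with no loss in the bounds, by treating all vertices alike?}
\end{quote}

\subsection{Our Contributions}

Our main contribution is such a proof of the local theorem. It occupies Section~\ref{sec:local} and uses nothing beyond the inequalities of Markov and Jensen. We also reprove the other two theorems of~\cite{AA}. The three proofs are independent of one another. We do not revisit the lower bounds or the algorithmic applications in~\cite{AA}.

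\paragraph{Coloring from Local Palettes.} We prove the local theorem in a stronger form.

\begin{result}[Informal; see Theorem~\ref{thm:local}]\label{res:local}
It suffices for each vertex $v$ to sample $O(\log n)$ colors from an arbitrary palette of at least $\deg(v)+1$ colors.
\end{result}

This contains both parts of~\cite[Theorem~3]{AA}, as well as the theorem of~\cite{ACK}. For arbitrary palettes of size $\deg(v)+1$, Halld\'orsson, Kuhn, Nolin, and Tonoyan~\cite{HKNT} obtained $O(\log^2 n)$, and Ashvinkumar and Kenney~\cite{AK} conjectured $O(\log n)$. Kahn and Kenney~\cite{KK1,KK2} obtained the sharp bound $(1+o(1))\ln n$ for palettes of size $\Delta+1$. They conjectured the same constant in the local setting, which we do not prove.

There have been two earlier lines of simplification. The proof for $\Delta+1$ colors in~\cite{AK} uses the threshold theorem of Frankston, Kahn, Narayanan, and Park, but still needs the decomposition. The greedy proofs of Assadi and Yazdanyar~\cite{AY} and McGregor~\cite{McG} avoid the decomposition but establish a weaker statement, with lists of unequal sizes averaging $O(\log^2 n)$.

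We insert the vertices one at a time. An uncolored vertex draws a color and takes it if no neighbor has it. If exactly one neighbor has it, a fair coin decides which of the two gets it. Because of the coin, the uncolored vertex moves like a lazy random walk that is stopped early. Reversing the walk bounds the number of draws of a vertex in terms of the number of records in a random permutation, which is logarithmic.

Recoloring chains through colors held by a single neighbor appear in the dynamic algorithm of Bhattacharya, Chakrabarty, Henzinger, and Nanongkai~\cite{BCHN}, and augmenting paths are used within almost-cliques in~\cite{FGHKN}. Goel, Kapralov, and Khanna~\cite{GKK} augment bipartite matchings along random walks, and a random vertex order is the basis of~\cite{AY}. What we add is the comparison with a reversible walk on $G$ and the resulting bound for each individual vertex.

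\paragraph{Coloring with $(1+\eps)\Delta$ Colors.} With a larger palette, no recoloring is needed.

\begin{result}[Informal; see Theorem~\ref{thm:eps}]
It suffices for each vertex to sample $O(\sqrt{\log n}/\eps)$ out of $(1+\eps)\Delta$ colors.
\end{result}

The bound in~\cite[Theorem~1]{AA} is $O(\sqrt{\log n}/\eps^{1.5})$. It is derived from a theorem of Reed and Sudakov~\cite{RS}, whose proof uses the nibble method. We instead analyze the greedy rule of Br\'elaz~\cite{Bre}, which always colors a vertex with the fewest remaining options.

\paragraph{Coloring Triangle-Free Graphs.} Finally, we recover~\cite[Theorem~2]{AA}, with $8$ in place of its constant $9$.

\begin{result}[Informal; see Theorem~\ref{thm:tri}]
In a triangle-free graph, it suffices for each vertex to sample $O(\Delta^\gamma+\sqrt{\log n})$ out of $8\Delta/(\gamma\ln\Delta)$ colors.
\end{result}

As in~\cite{AA}, the work lies in proving a version of Johansson's theorem~\cite{Joh} that bounds only the color-degrees. The proof in~\cite{AA} is a nibble modeled on~\cite{PS}; see~\cite{ABD,Dha} for later results with better constants and for wider classes of graphs. We split the vertices into groups in advance and color one whole group per round. There are then no recursively defined parameters, no degree decay to track, and no finishing phase. The color weights we use are Johansson's. Updating them along a fixed order follows Martinsson and Steiner~\cite{MS} (see also~\cite{BFSSZ}), and discarding colors of twice the average load follows~\cite{PS}.

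\section{Preliminaries}

\paragraph{Notation.} We write $[q]:=\{1,\ldots,q\}$, and $N(v)$ for the set of neighbors of $v$. The \emph{color-degree} $\deg_L(v,c)$ is the number of $u\in N(v)$ with $c\in L(u)$. A vertex \emph{samples $\ell$ colors} from a finite set $S$ if its list is a uniformly random subset of $S$ of size $\min\{\ell,|S|\}$, independent of all other lists. Increasing $\ell$ can only help.

``With high probability'' (w.h.p.) means with probability at least $1-n^{-a}$, where $a$ is any prescribed constant and $n\ge2$. The letter $b$ denotes a sufficiently large constant depending only on $a$.

\subsection{Probabilistic Tools}

Section~\ref{sec:local} needs neither of the following textbook facts.

\begin{proposition}[Lov\'asz Local Lemma; cf.~\cite{AS}]\label{prop:lll}
Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
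\end{proposition}

\begin{proposition}[Chernoff bound under negative association; cf.~\cite{DR,JP}]\label{prop:chernoff}
Let $Y$ be a sum of negatively associated (NA) random variables in $[0,\beta]$, with $\E Y\le\mu$. For $0<t\le\mu$,
\[
\Pr(|Y-\E Y|\ge t)\le2\exp\big(-t^2/(3\beta\mu)\big).
\]
The following families are NA: independent variables; the membership indicators of a uniformly random subset of fixed size; unions of independent NA families; and non-increasing functions of disjoint subfamilies of an NA family.
\end{proposition}

\section{Local Palette Sparsification via a Random Walk}\label{sec:local}

\begin{theorem}\label{thm:local}
Let $G(V,E)$ be an $n$-vertex graph in which each vertex $v$ has a palette $S(v)$ of at least $\deg(v)+1$ colors. Suppose each $v$ samples a list $L(v)$ of $\ell\ge1$ colors from $S(v)$. Then
\[
\Pr(G\text{ is not $L$-colorable})\le e^4n^5\,(20/21)^{\ell}.
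\]
In particular, $G$ is $L$-colorable w.h.p.\ when $\ell\ge b\ln n$.
\end{theorem}

Part~(ii) of~\cite[Theorem~3]{AA} is the case $S(v)=[\deg(v)+1]$. Part~(i) allows arbitrary palettes of size $(1+\eps)\deg(v)$ and uses $\Theta(\eps^{-1}\log n)$ samples. Such a palette has more than $\deg(v)$ colors, so this part follows too, without the growth in $\ell$ as $\eps\to0$.

\subsection{The Coloring Procedure}

We may assume that $G$ has no isolated vertices. Give each vertex $v$ an infinite stream of independent uniform colors from $S(v)$. Let $L(v)$ consist of the first $\min\{\ell,|S(v)|\}$ distinct colors in the stream. These lists have the required distribution, and each contains the first $\ell$ entries of its stream. So it is enough to color $G$ while reading at most $\ell$ entries of every stream.

The \emph{level} of $v$ is $\lfloor\log_2\deg(v)\rfloor$. Order the vertices by increasing level, using an independent uniformly random order within each level. Starting from the empty coloring, run the following procedure on each vertex in this order.

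\begin{mdframed}
$\Insert(v)$: Place a token on $v$ and repeat the following \emph{step}. The vertex $x$ holding the token reads the next color $c$ of its stream.
\begin{enumerate}[itemsep=0pt]
\item If no neighbor of $x$ has color $c$, give $c$ to $x$ and stop.
\item If exactly one neighbor $y$ has color $c$, toss a fair coin. On heads, uncolor $y$, give $c$ to $x$, and pass the token to $y$. On tails, do nothing.
\item If two or more neighbors have color $c$, do nothing.
\end{enumerate}
\end{mdframed}

The coloring is always proper. During $\Insert(v)$, the token stays on $v$ and the vertices preceding $v$, and its holder is the only uncolored vertex among them.

\begin{lemma}\label{lem:step}
Given any history that leaves the token at $x$, the next step
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item stops with probability at least $1/|S(x)|$;
\item passes the token to any given neighbor with probability at most $1/(2|S(x)|)$;
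\item leaves the token at $x$ with probability at most $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some color of $S(x)$ is held by no neighbor, which gives (i). Passing the token to $y$ requires reading the color of $y$ and tossing heads, which gives (ii). For (iii), a color held by $j$ neighbors leaves the token in place with probability at most $j/2$. Averaging over $S(x)$ gives at most $\deg(x)/(2|S(x)|)\le1/2$.
\end{proof}

By (i), every insertion ends almost surely, so we obtain a proper coloring of $G$.

\subsection{Counting the Steps of One Vertex}

Fix a vertex $w$, and let $N_v$ be the number of steps that $w$ makes during $\Insert(v)$. We must bound $N:=\sum_vN_v$.

The \emph{lazy random walk} on $G$ has transition probabilities $P(x,x)=1/2$ and $P(x,y)=1/(2\deg(x))$ for $y\in N(x)$. By Lemma~\ref{lem:step}, the token goes from $x$ to $y$ with probability at most $P(x,y)$, whatever the history. The walk is reversible:
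\begin{equation}\label{eq:rev}
\deg(x)P(x,y)=\deg(y)P(y,x).
\end{equation}
Call $v$ a \emph{record} of a walk if the walk visits $v$, and all vertices seen before the first such visit precede $v$ in our order. For a fixed order, let $r(v)$ be the probability that $v$ is a record of an infinite lazy random walk started at $w$.

\begin{lemma}\label{lem:tail}
Conditioned on the order and on all insertions before $\Insert(v)$, for every $k\ge1$,
\[
\Pr(N_v\ge k)\le3\cdot\frac{\deg(w)}{\deg(v)}\cdot r(v)\cdot(2/3)^{k-1}.
\]
\end{lemma}
\begin{proof}
Suppose a vertex $u$ is about to make a step. The token stays at $u$ with probability at most $1/2$. While the token is elsewhere, each step is at least twice as likely to stop as to pass it to $u$, by Lemma~\ref{lem:step}. So a token that has left $u$ returns with probability at most $1/3$. Hence $u$ makes a further step in this insertion with probability at most $\frac12+\frac12\cdot\frac13=\frac23$.

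Taking $u=w$ reduces the lemma to the case $k=1$. Taking $u=v$ shows that $v$ makes at most $3$ steps in expectation.

Let $k=1$. Since $r(w)=1$, we may assume $v\ne w$. Let $\Pi$ be the set of all finite sequences $v=x_0,x_1,\ldots,x_t=w$ in which $x_1,\ldots,x_t$ strictly precede $v$. If the token reaches $w$, then since its latest visit to $v$ it has followed a member of $\Pi$. A union bound over the steps made by $v$ and over $\Pi$, followed by~\eqref{eq:rev}, gives
\[
\Pr(N_v\ge1)\le3\sum_{\Pi}\prod_{i=1}^tP(x_{i-1},x_i)
=3\cdot\frac{\deg(w)}{\deg(v)}\sum_{\Pi}\prod_{i=1}^tP(x_i,x_{i-1}).
\]
Read backwards, the members of $\Pi$ are exactly the ways in which a walk from $w$ can first arrive at $v$ and make it a record. So the last sum equals $r(v)$.
\end{proof}

We now use the randomness of the order. The levels serve only to make the degree ratios summable.

\begin{lemma}\label{lem:records}
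Fix any walk starting at $w$, and let $Y$ be the sum of $\deg(w)/(2\deg(v))$ over its records $v$. Then $\E\,e^Y\le(en)^4$, where the expectation is over the order.
\end{lemma}
\begin{proof}
No record has a lower level than $w$, and a record $j\ge0$ levels above $w$ contributes at most $2^{-j}$ to $Y$. List the visited vertices of that level as $u_1,u_2,\ldots$, by time of first visit. For $u_i$ to be a record, it must come last among $u_1,\ldots,u_i$ in our order.

This last event has probability $1/i$, and these events are independent over all $i$ and $j$. Indeed, the orders of $u_1,u_2,\ldots$ correspond bijectively to the sequences whose $i$-th term, an element of $[i]$, is the rank of $u_i$ among $u_1,\ldots,u_i$. (This is R\'enyi's classical observation on records.) As $e^t-1\le2t$ on $[0,1]$,
\[
\E\,e^Y\le\prod_{j\ge0}\prod_{i=1}^n\Big(1+\frac{2\cdot2^{-j}}{i}\Big)\le\exp\Big(4\sum_{i=1}^n\frac1i\Big)\le(en)^4.\qedhere
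\]
\end{proof}

\subsection{Concluding the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $z:=21/20$, so that $3(z-1)/(1-2z/3)=1/2$. Conditioned on the order and the earlier insertions, Lemma~\ref{lem:tail} gives
\[
\E\,z^{N_v}=1+(z-1)\sum_{k\ge1}z^{k-1}\,\Pr(N_v\ge k)\le1+\frac{\deg(w)}{2\deg(v)}\,r(v).
\]
The right side depends only on the order, so these bounds multiply over successive insertions:
\[
\E[z^N\mid\text{order}]\le\exp\Big(\sum_v\frac{\deg(w)}{2\deg(v)}\,r(v)\Big)
=\exp(\E_{\text{walk}}Y)\le\E_{\text{walk}}\,e^Y.
\]
Here $\E_{\text{walk}}$ averages over a lazy random walk from $w$, and the last step is Jensen's inequality. The walk is independent of the order, so Lemma~\ref{lem:records} yields $\E\,z^N\le(en)^4$. By Markov's inequality, $w$ reads more than $\ell$ colors with probability at most $(en)^4z^{-\ell}$. A union bound over $w$ completes the proof.
\end{proof}

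\section{The Two Global Palette Sparsification Theorems}

\subsection{Sparsifying a Palette of $(1+\eps)\Delta$ Colors}

\begin{theorem}\label{thm:eps}
Let $\eps\in(0,1]$, let $G$ have $n\ge n_0(\eps)$ vertices and maximum degree $\Delta\ge1$, and let $q\ge(1+\eps)\Delta$. If each vertex $v$ samples a list $L(v)$ of $\ell:=\lceil b\sqrt{\ln n}/\eps\rceil$ colors from $[q]$, then $G$ is $L$-colorable w.h.p.
\end{theorem}

\begin{proof}
We may assume $\ell<q$, since otherwise every list has more than $\Delta$ colors. A color of $L(v)$ is \emph{available} to $v$ if no neighbor has it.

\begin{mdframed}
\textsf{FewestFirst}: Repeatedly pick an uncolored vertex with the fewest available colors, breaking ties by a fixed rule. Give it its smallest available color, or abort if it has none.
\end{mdframed}

Let $k:=\lfloor\eps\ell/5\rfloor$, and call a vertex \emph{tight} if it is picked when it has at most $k$ available colors. Suppose we abort at $v$. Then $v$ lost its last $k$ colors to $k$ distinct neighbors. Each of them was picked while $v$ had at most $k$ available colors. So there are distinct $u_1,\ldots,u_k\in N(v)$ and colors $c_1,\ldots,c_k\in L(v)$ such that
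\begin{equation}\label{eq:witness}
c_j\in L(u_j)\text{ and $u_j$ is tight, for all $j\in[k]$.}
\end{equation}
Fix $v$, condition on $L(v)$, and fix one of the at most $(\Delta\ell)^k$ choices of the $u_j$ and $c_j$.

We reveal the other lists through queries ``is $c\in L(u)$?'', never repeating a query. For each $u\ne v$, take an independent uniform string $\sigma_u\in\{0,1\}^q$ with $\ell$ ones, and answer the $i$-th query about $u$ by the $i$-th bit of $\sigma_u$. Every answer then has the correct conditional probability, however adaptively the queries are chosen.

First query $c_j$ at $u_j$ for each $j$, and then run \textsf{FewestFirst}. When a vertex is picked, query all its remaining colors. When it receives a color, query that color at its uncolored neighbors. These answers determine how many colors are available to each uncolored vertex, so they suffice to run the procedure.

At the moment $u_j$ is picked, at most $\Delta+1$ bits of $\sigma_{u_j}$ have been read, and every unread $1$ accounts for an available color. So~\eqref{eq:witness} forces each $\sigma_{u_j}$ to start with a $1$ and to have at most $k$ ones among its last $q-1-\Delta$ bits. The first bit is $1$ with probability $\ell/q$. Given this, the number of ones among those last bits is hypergeometric with mean
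\[
(\ell-1)\Big(1-\frac{\Delta}{q-1}\Big)\ge\ell-1-\frac{\Delta\ell}{q}\ge\frac{\eps\ell}{2}-1\ge2k.
\]
By Proposition~\ref{prop:chernoff}, it is at most $k$ with probability at most $2e^{-k/6}$. The strings are independent, so
\[
\Pr(\text{abort})\le n(\Delta\ell)^k\Big(\frac{2\ell}{q}\,e^{-k/6}\Big)^k\le n\big(2\ell^2e^{-k/6}\big)^k\le n\,e^{-k^2/12}.
\]
The last step holds for $n\ge n_0(\eps)$ because $\ell\le5(k+1)/\eps$. Since $k\ge b\sqrt{\ln n}/5-1$, the theorem follows.
\end{proof}

\subsection{Sparsifying the Palette of a Triangle-Free Graph}

\begin{theorem}\label{thm:tri}
Let $G$ be an $n$-vertex triangle-free graph with maximum degree $\Delta\ge2$, let $\gamma\in(0,1)$, and let $q\ge8\Delta/(\gamma\ln\Delta)$. If the lists $L(v)$ are independent uniform $\ell$-subsets of $[q]$, where $\ell\ge b(\Delta^\gamma+\sqrt{\ln n})$, then $G$ is $L$-colorable w.h.p.
\end{theorem}

We use the following proposition, proved in Appendix~\ref{app:tri}.

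\begin{proposition}\label{prop:tri}
Let $m$ be a sufficiently large integer. Suppose $G$ is triangle-free, $|L(v)|=m$ for all $v$, and $\deg_L(v,c)\le(m\ln m)/7$ for all $v$ and $c\in L(v)$. Then $G$ is $L$-colorable.
\end{proposition}

For large $\Delta$, the proposition applies directly to the full lists $[q]$, which covers the degenerate case $\ell>q$ where nothing is sampled. Theorem~\ref{thm:tri} follows by the list-trimming argument of~\cite{AA}.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $t:=\lceil\ell/20\rceil$ and $m:=\ell-t$. As $b$ is large, so is $m$, and $m\ge0.94\ell\ge\Delta^\gamma$. In particular, $\Delta/q\le(\ln m)/8$. Call $c\in L(v)$ \emph{heavy} for $v$ if $\deg_L(v,c)>(m\ln m)/7$.

Condition on $L(v)$ and fix a $t$-subset $B\subseteq L(v)$. Then $\sum_{c\in B}\deg_L(v,c)$ is a sum of NA indicators, with mean at most $t\Delta\ell/q\le\mu:=t\ell(\ln m)/8$. If every color of $B$ is heavy, the sum exceeds $1.07\mu$. By Proposition~\ref{prop:chernoff}, this has probability $e^{-\Omega(\ell^2)}$.

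Hence, except with probability $n2^\ell e^{-\Omega(\ell^2)}\le n^{-a}$, every vertex has fewer than $t$ heavy colors. Keep $m$ non-heavy colors in each list and apply Proposition~\ref{prop:tri}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:tri}}\label{app:tri}

All asymptotics are as $m\to\infty$. Set
\[
K:=(\ln m)/7,\qquad T:=\ln^2m,\qquad R:=\lceil\ln^4m\rceil.
\]
Give each edge $uv$ the cost $|L(u)\cap L(v)|$. The edges at any vertex have total cost at most $Km^2$. Edges of cost zero can be deleted, so we may assume that the maximum degree is at most $m^3$.

Following Lov\'asz~\cite{Lov}, partition $V$ into groups $V_1,\ldots,V_R$ so as to minimize the total cost of the edges inside groups. The edges from any vertex into its own group then cost at most $Km^2/R$, since otherwise moving that vertex would lower the total.

\subsection{The Coloring Procedure}

We maintain weights $p(v,c)$, initially $1/m$ for $c\in L(v)$ and $0$ otherwise. A colored vertex keeps its last weights. For $v\in V_j$, define the \emph{load}
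\[
\Lambda(v,c):=\frac1{2K}\sum_{u\in N(v)}p(u,c)+T\sum_{u\in N(v)\cap V_j}p(u,c),
\]
and put
\[
W(v):=\sum_cp(v,c),\qquad X(v):=\sum_cp(v,c)\max\{0,1-\Lambda(v,c)\}.
\]
Initially $W(v)=1$, and the two cost bounds give $X(v)\ge1-\frac12-TK/R=\frac12-o(1)$. We will maintain the invariant
\begin{equation}\label{eq:inv}
W(v)\le2\quad\text{and}\quad X(v)\ge1/3\qquad\text{for every uncolored $v$.}
\end{equation}

\begin{mdframed}
Round $i$, for $i=1,\ldots,R$:
\begin{enumerate}[itemsep=0pt]
\item \textsf{Thin.} Independently for each $u\in V_i$ and each $c$, replace $p(u,c)$ by $1/T$ with probability $Tp(u,c)$, and by $0$ otherwise.
\item \textsf{Prune.} Simultaneously set $p(v,c):=0$ for all uncolored $v$ and all $c$ with $\Lambda(v,c)\ge1$.
\item \textsf{Color.} Each $u\in V_i$ independently picks its color $\varphi(u)$, choosing $c$ with probability $\pi(u,c):=p(u,c)/W(u)$. For each $v$ in a later group and each $c$, multiply $p(v,c)$ by
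\[
\prod_{u\in N(v)\cap V_i}\frac{\mathbf 1[\varphi(u)\ne c]}{1-\pi(u,c)}.
\]
\end{enumerate}
\end{mdframed}

A zero weight stays zero. So every vertex picks a color from its list and avoids the colors of its neighbors in earlier groups. If two adjacent vertices of $V_i$ both retain $c$ in \textsf{Thin}, then both have load at least $1$ at $c$ and lose it in \textsf{Prune}. Thus $\varphi$ is proper.

\textsf{Prune} only lowers weights and loads, and the terms it removes from $X(v)$ are already zero. So it neither increases $W(v)$ nor decreases $X(v)$.

\subsection{Maintaining the Invariant}

\begin{lemma}\label{lem:cap}
Suppose~\eqref{eq:inv} has held up to the start of some step of round $i$. Then that step is well defined, and for every outcome, all weights in groups after $V_i$ are at most $m^{-1/8}$.
\end{lemma}
\begin{proof}
We use induction on the steps. The weight bound holds initially, and it ensures $Tp(u,c)\le1$ in \textsf{Thin}. Only \textsf{Color} can raise weights in later groups, so consider that step.

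Every $u\in V_{\le i}:=V_1\cup\dots\cup V_i$ has $W(u)\ge X(u)\ge1/3$ when it picks its color, and its weights do not change afterwards. Hence $\pi(u,c)\le3p(u,c)\le3/T=o(1)$. If $v$ is in a later group and $p(v,c)>0$, then $c$ survived \textsf{Prune} at $v$, so $\sum_{u\in N(v)}p(u,c)\le2K$. The new value of $p(v,c)$ is therefore at most
\[
\frac1m\prod_{u\in N(v)\cap V_{\le i}}\frac1{1-\pi(u,c)}\le\frac{e^{(6+o(1))K}}{m}=m^{-1/7+o(1)}\le m^{-1/8}.\qedhere
\]
\end{proof}

In round $i$, let $\beta_v:=1/T$ for $v\in V_i$ and $\beta_v:=m^{-1/8}$ for $v$ in later groups. Put $\eta_v:=\sqrt{\beta_v}\,(\ln m)^{2/3}$.

\begin{lemma}\label{lem:drift}
Suppose~\eqref{eq:inv} has held up to the start of a \textsf{Thin} or \textsf{Color} step. Then the step has an outcome in which, for every $v$ that remains uncolored, $W(v)$ rises by at most $\eta_v$ and $X(v)$ falls by at most $2\eta_v$.
\end{lemma}
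\begin{proof}
Primes denote values after the step. Both steps satisfy $\E\,p'(v,c)=p(v,c)$ for all $v$ and $c$. Moreover, $p'(u,c)$ and $p'(v,c)$ are independent whenever $uv$ is an edge. This is clear for \textsf{Thin}. For \textsf{Color}, they are determined by the choices in $N(u)$ and $N(v)$ respectively, and these sets are disjoint because $G$ is triangle-free. Consequently,
\[
\E\big[p'(v,c)(1-\Lambda'(v,c))\big]=p(v,c)(1-\Lambda(v,c)).
\]
Since $\max\{0,\cdot\}$ is convex, $\E X'(v)\ge X(v)$. Also $\E W'(v)=W(v)$.

For a vertex $v$ that remains uncolored, consider the two sums
\[
W'(v)=\sum_cp'(v,c),\qquad W'(v)-X'(v)=\sum_cp'(v,c)\min\{1,\Lambda'(v,c)\}.
\]
Each has mean at most $2$, and its terms lie in $[0,\beta_v]$ by Lemma~\ref{lem:cap}. In \textsf{Thin}, the terms of each sum are independent. In \textsf{Color}, each $\varphi(u)$ is uniform on its support, so the indicators $\mathbf 1[\varphi(u)=c]$ are NA. The term of color $c$ is a non-increasing function of the indicators of that color, so the terms of each sum are NA as well.

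By Proposition~\ref{prop:chernoff}, the event that one of the two sums deviates from its mean by more than $\eta_v$ has probability at most
\[
4\exp\big(-(\ln m)^{4/3}/6\big)=m^{-\omega(1)}.
\]
This event is determined by the choices within distance two of $v$. So it is mutually independent of all but at most $m^{13}$ of the other such events. By Proposition~\ref{prop:lll}, some outcome avoids them all, and this outcome is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
Run the procedure, always using the outcome given by Lemma~\ref{lem:drift}. Before it is colored, a vertex goes through one step with $\beta_v=1/T$ and at most $2R$ steps with $\beta_v=m^{-1/8}$. Its errors $\eta_v$ therefore add up to at most
\[
(\ln m)^{-1/3}+2R\,m^{-1/16}(\ln m)^{2/3}=o(1).
\]
By induction, $W(v)\le1+o(1)$ and $X(v)\ge\frac12-o(1)$ for as long as $v$ is uncolored, so~\eqref{eq:inv} holds throughout. After round $R$, the map $\varphi$ is a proper coloring of $G$ from the lists $L$.
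\end{proof}

\end{document}
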